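\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\vo}{\mathbf{o}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}

\begin{document}

\centerline{\LARGE\bf Simultaneous packing and covering}

\medskip
\centerline{\LARGE\bf in the plane: a short proof}

\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent {\bf Abstract}

\medskip
In 2007, C. Zong showed that the simultaneous packing and covering
constant of a centrally symmetric convex domain is at most
$2(2-\sqrt2)$, and that only the affinely regular octagons reach this
value. We give a short proof of the whole theorem. The problem is
restated in terms of three points in the unit disc of a normed plane.
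Two triangles then yield two mirror-image inequalities, and the
inequality of arithmetic and geometric means, applied to their sum,
gives both the constant and the eight sides of the octagon. A third
triangle supplies the remaining corners. The equality of the
translative and lattice constants and the value for the octagon are
proved as well.

\section*{1. Introduction}

In 1950, C.A. Rogers \cite{roge50} asked how little the members of a
packing need to be enlarged before they cover the space. For an
$n$-dimensional convex body $C$ symmetric about the origin $\vo$, let
$\gamma(C)$ be the infimum of the numbers $r>0$ for which some
translative packing $C+X$ satisfies $rC+X=E^n$. Let $\gamma^*(C)$ be
the same infimum with $X$ restricted to lattices. These are the
{\it simultaneous packing and covering constants} of $C$, and
$\gamma(C)\le\gamma^*(C)$ by definition.

Rogers' bound $\gamma^*(C)\le 3$ was lowered to $2+o(1)$, as
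$n\to\infty$, by Butler \cite{butl72} in 1972. The planar problem was
taken up by J. Linhart \cite{linh78} in 1978 and by C. Zong
\cite{zong02} in 2002. Their papers show that the two constants
coincide in the plane and give the value for the regular octagon, and
the second contains the bound $1.2$. In 2007, Zong \cite{zong07} found
the sharp bound. His result is the subject of this paper.

\bigskip\noindent
{\bf Theorem (Zong \cite{zong07}).} {\it Let $C$ be a centrally
symmetric convex domain in the plane. Then
$$\gamma(C)=\gamma^*(C)\le 2(2-\sqrt2),$$
and the bound is attained precisely when $C$ is an affinely regular
octagon.}

\bigskip\noindent
{\bf Remark 1.} {\it The geometric starting point of our proof is
Zong's. Lemma $2$ below is Assertion I of {\rm\cite{zong07}}, stated
for triangles instead of hexagons, and our three triangles correspond
to the three lattices constructed there. The passage from packings to
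inscribed equilateral triangles is not claimed as new either; see
{\rm\cite{linh78}} and {\rm\cite{zong02}} for the packing problem, and
Doyle, Lagarias and Randall {\rm\cite{doyl92}} and Hutchins and Maleva
{\rm\cite{hutc26}} for well separated points and equilateral polygons
in a unit circle.}

\medskip\noindent
{\bf Remark 2.} {\it The simplification lies in the way these triangles
are used. Each is estimated by the triangle inequality alone, and in
suitable parameters the first two give the symmetric pair $(4)$, $(5)$.
This replaces the case distinctions and the computations with
intersecting lines in {\rm\cite{zong07}}. One perturbation lemma
replaces the separate deformations in the equality case, and no
approximation by smooth domains is needed. Nothing from the papers
above is assumed. The only theorem we quote is Lebesgue's covering
theorem, for one inequality in Assertion III.}

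\section*{2. Three Basic Lemmas}

From now on $C$ is a planar convex domain symmetric about $\vo$, with
boundary $\partial C$, and $\|\cdot\|$ is the norm whose unit disc is
$C$. Lengths and distances refer to this norm unless stated otherwise.
We put
$$s(C)=\max_{\va,\vb,\vc\in C}\
\min\{\|\va-\vb\|,\ \|\vb-\vc\|,\ \|\vc-\va\|\}.$$
This number is at most $2$ and is invariant under nonsingular linear
maps. The first lemma is the classical monotonicity lemma (see
\cite[Proposition 31]{mart01}), given with its usual proof.

\bigskip\noindent
{\bf Lemma 1.} {\it Let $\vc\in\partial C$. As $\vz$ runs along either
half of $\partial C$ from $\vc$ to $-\vc$, the distance $\|\vz-\vc\|$
does not decrease.}

\medskip\noindent
{\bf Proof.} Let $\vz$ precede $\vz'$; we may suppose $\vz'\ne-\vc$.
The segments $[\vo,\vz]$ and $[\vc,\vz']$ meet at a point $\vy$, so
$$\|\vz-\vc\|+\|\vz'\|\le
\|\vz-\vy\|+\|\vy-\vc\|+\|\vz'-\vy\|+\|\vy\|=\|\vz\|+\|\vz'-\vc\|.$$
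Since $\|\vz\|=\|\vz'\|$, the lemma follows. \hfill$\square$

\bigskip\noindent
{\bf Lemma 2.} {\it There are $\vu,\vv,\vw\in\partial C$ with
$\vu+\vv+\vw=\vo$ and}
$$\|\vv-\vw\|\le\|\vu-\vv\|=\|\vu-\vw\|.$$

\noindent
{\bf Proof.} Three unit vectors with sum $\vo$ are never collinear.
Hence the set $\Omega$ of all such triples $(\vu,\vv,\vw)$ with
$\det(\vu,\vv)>0$ is compact. It is also invariant under cyclic shifts.
For fixed $\vu$, the admissible $\vv$ are the solutions of
$\|\vu+\vv\|=1$ on one half of $\partial C$, and by Lemma 1 they form
an arc or a single point. So $\Omega$ projects onto $\partial C$ with
connected fibres. It is therefore connected, since a partition of
$\Omega$ into two nonempty compact sets would project to such a
partition of $\partial C$.

Let $\Omega_i$ consist of the triples in which the side opposite the
$i$-th vertex is a longest side. These three closed sets cover
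$\Omega$, and they are nonempty because the cyclic shifts permute them.
So two of them meet. This gives a triangle with two longest sides, and
we name their common vertex $\vu$. \hfill$\square$

\bigskip\noindent
{\bf Lemma 3.} {\it Suppose that $1<d<2$ and $s(C)\le d$. If the three
mutual distances of $\va,\vb,\vc\in C$ are all at least $d$, then

\smallskip
{\rm (i)} at most one of these distances exceeds $d$;

{\rm (ii)} $\va$, $\vb$ and $\vc$ lie on $\partial C$.}

\medskip\noindent
{\bf Proof.} (i) Suppose that $\|\va-\vb\|>d$ and $\|\va-\vc\|>d$, and
let $\vn=(\vb-\vc)/\|\vb-\vc\|$. For small $\epsilon>0$ the points
$(1-\epsilon)\vb+\epsilon\vn$ and $(1-\epsilon)\vc-\epsilon\vn$ lie in
$C$ and are still farther than $d$ from $\va$. Their distance from each
other is $(1-\epsilon)\|\vb-\vc\|+2\epsilon>d$. This contradicts
$s(C)\le d$.

(ii) If $\va$ is an interior point, then
$\va'=\va+\epsilon(2\va-\vb-\vc)\in C$ for small $\epsilon>0$, and
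$$\|\va'-\vb\|=\|(1+2\epsilon)(\va-\vb)+\epsilon(\vb-\vc)\|
\ge(1+2\epsilon)d-2\epsilon>d.$$
Likewise $\|\va'-\vc\|>d$, contrary to (i). \hfill$\square$

\section*{3. A Short Proof of the Theorem}

Write
$$\beta=1+\frac1{\sqrt2},\qquad\mbox{so that}\qquad
\beta(2-\beta)=\frac12,\qquad \frac2\beta=2(2-\sqrt2).$$
The proof consists of three assertions. The first is the main one; the
other two reprove the facts that \cite{zong07} takes from earlier work.

\bigskip\noindent
{\bf Assertion I.} {\it If $s(C)\le\beta$, then $s(C)=\beta$ and $C$ is
an affinely regular octagon.}

\medskip\noindent
{\bf Proof.} Throughout, Lemma 3 is applied with $d=\beta$. Take
$\vu,\vv,\vw$ from Lemma 2 and put $p=\|\vv-\vw\|$ and
$q=\|\vu-\vv\|=\|\vu-\vw\|$. Since $p=\|2\vv+\vu\|$, and $p$ is the
length of a shortest side, we have
$$1\le p\le s(C)\le\beta.$$
Use $(\vv-\vw)/p$ and $-\vu$ as the coordinate vectors. Then
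$\vu=(0,-1)$, $\vv=(p/2,1/2)$ and $\vw=(-p/2,1/2)$, so for all choices
of signs
$$\|(\pm1,0)\|=\|(0,\pm1)\|=1,\qquad \|(\pm p,\pm1)\|=2,\qquad
\|(\pm p,\pm3)\|=2q.$$
Put
$$k=2-p,\qquad m=\frac{2q-3}{p}.$$
For $x,y\ge0$, apply the triangle inequality to
$$(x,y)=y\,(p,1)+(x-py)\,(1,0)
=\frac xp\,(p,3)+\Bigl(y-\frac{3x}p\Bigr)(0,1)$$
and to the reflections of these identities in the axes. The result is
\begin{align}
\|(\pm x,\pm y)\|&\le x+ky &&\mbox{if } py\le x,\\
\|(\pm x,\pm y)\|&\le y+mx &&\mbox{if } py\ge 3x,\\
\|(\pm x,\pm y)\|&\ge y+mx &&\mbox{if } py\le 3x.
\end{align}

\medskip\noindent
{\it The first triangle.} Let $T_1$ have the vertices
$$(0,-1),\quad(\pm\beta/2,\ \eta),\qquad\mbox{where }
\eta=\frac{2-\beta}{2k}.$$
From $p\le\beta$ we get $0<\eta\le1/2$, hence $p\eta\le\beta/2$ and
$p(1+\eta)\le3\beta/2$. So $T_1\subset C$ by (1), and by (3) the two
sides at $(0,-1)$ have length at least $1+\eta+m\beta/2$. The third
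side has length $\beta$. Lemma 3(i) now gives
$1+\eta+m\beta/2\le\beta$, that is,
\begin{equation}
\frac{2-\beta}{k}+\beta m\le\sqrt2.
\end{equation}
In particular, $m<1$.

\medskip\noindent
{\it The second triangle.} Let $T_2$ have the vertices
$$(-1,0),\quad(\xi,\ \pm\beta/2),\qquad\mbox{where }
\xi=\frac{\beta p}2-1=\frac{\sqrt2-\beta k}2.$$
Its sides are the vectors $(0,\beta)$ and $\frac\beta2(p,\pm1)$, all of
length $\beta$. Since $3/2<\beta\le p\beta\le\beta^2<3$, we have
$3|\xi|<p\beta/2$, and (2) gives
$\|(\xi,\pm\beta/2)\|\le\beta/2+m|\xi|$. By Lemma 3(ii) this bound
cannot be less than $1$. Thus $m|\xi|\ge1-\beta/2$. It follows that
$m>0$ and, as $m<1$, that $|\xi|>1-\beta/2$. But $\xi\ge\beta/2-1$, so
$\xi$ is positive. Hence $2m\xi\ge2-\beta$, that is,
\begin{equation}
\frac{2-\beta}{m}+\beta k\le\sqrt2.
\end{equation}

\medskip\noindent
{\it The sides of the octagon.} Adding (4) and (5), we obtain
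$$\Bigl(\frac{2-\beta}{k}+\beta k\Bigr)
+\Bigl(\frac{2-\beta}{m}+\beta m\Bigr)\le2\sqrt2.$$
By the inequality of arithmetic and geometric means, each bracket is at
least $2\sqrt{\beta(2-\beta)}=\sqrt2$. So equality holds here and in
(4) and (5), and
$$k=m=\sqrt2-1,\qquad \xi=\eta=\frac1{2\sqrt2}.$$
The estimates above now show that $T_1$ and $T_2$ lie in $C$ and have
no side shorter than $\beta$. Therefore $s(C)=\beta$, and by
Lemma 3(ii) and central symmetry the eight points
$(\pm\beta/2,\pm\eta)$ and $(\pm\xi,\pm\beta/2)$ lie on $\partial C$.
They are the midpoints of the sides of the regular octagon
$$P=\{(x,y):\ |x|+k|y|\le1,\ \ k|x|+|y|\le1\},$$
whose vertices are $(\pm1,0)$, $(0,\pm1)$ and $(\pm1,\pm1)/\sqrt2$.
As $p\eta<\beta/2$ and $3\xi<p\beta/2$, (1) and (2) show that $C$
contains a neighbourhood of each midpoint within its side. A segment of
$C$ with a point of $\partial C$ in its relative interior lies on a
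supporting line of $C$. Hence $C\subset P$.

\medskip\noindent
{\it The third triangle.} Turn the coordinate axes through $45^\circ$,
which leaves the description of $P$ unchanged. In the new coordinates
$C$ contains the four vertices $(\pm1,\pm1)/\sqrt2$ and the eight
midpoints, and so it contains the half-sides
\begin{equation}
|x|+k|y|=1,\qquad 1/\sqrt2\le|x|\le\beta/2.
\end{equation}
Let $t$ be the largest number with $(\pm t,0),(0,\pm t)\in C$. Then
$\beta/2\le t\le1$, and after interchanging the axes if necessary we
have $\|(t,0)\|=1$. Let $T_3$ have the vertices
$$(0,-t),\quad(\pm\beta t/2,\ \zeta),\qquad\mbox{where }
\zeta=\frac{1-\beta t/2}{k}.$$
Since $1/\sqrt2<\beta^2/4\le\beta t/2\le\beta/2$, the last two vertices
satisfy (6), so $T_3\subset C$. The horizontal side has length $\beta$.
The inclusion $C\subset P$ gives $\|(x,y)\|\ge k|x|+|y|$. Using
$1/k-k=2$, we see that the other two sides have length at least
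$$\frac{k\beta t}2+\zeta+t=\frac1k-(\beta-1)t
=\beta+\frac{1-t}{\sqrt2}.$$
By Lemma 3(i), $t=1$. Thus $C$ contains every vertex of $P$, and
$C=P$. \hfill$\square$

\bigskip\noindent
{\bf Assertion II.} {\it If $C$ is an affinely regular octagon, then
$s(C)\le\beta$.}

\medskip\noindent
{\bf Proof.} We may take $C$ regular with Euclidean inradius $1$. Then
$\|\vx\|$ is the maximum of $\langle\vn,\vx\rangle$ over the eight
Euclidean unit normals $\vn$ of the sides. Given $\va,\vb,\vc\in C$,
choose a maximizing normal for each of $\va-\vb$, $\vb-\vc$ and
$\vc-\va$. Two of these three normals make an angle of at most
$120^\circ$, hence of at most $90^\circ$. Say they are $\vn$ for
$\va-\vb$ and $\vn'$ for $\vb-\vc$. Then
$$\|\va-\vb\|+\|\vb-\vc\|
=\langle\vn,\va\rangle-\langle\vn',\vc\rangle+\langle\vn'-\vn,\vb\rangle
\le2+\langle\vn'-\vn,\vb\rangle.$$
If the angle is $90^\circ$, then $\vn'-\vn$ is $\sqrt2$ times one of
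the normals. Otherwise its Euclidean length is less than $1$, while
that of $\vb$ is at most $\sqrt2$. In both cases the right-hand side is
at most $2+\sqrt2=2\beta$, so one of the two distances is at most
$\beta$. \hfill$\square$

\bigskip\noindent
{\bf Assertion III.} {\it For every $C$ we have
$\gamma(C)=\gamma^*(C)=2/s(C)$.}

\medskip\noindent
{\bf Proof.} Write $s=s(C)$; by Assertion I, $s\ge\beta>1$.
Lebesgue's covering theorem (see \cite[Chapter IV]{hure41}) says that
if finitely many closed sets cover a square and none of them meets two
opposite sides, then three of them have a common point. Suppose that
$C+X$ is a packing and $rC+X$ is a covering. Applying the theorem to a
large square, we find distinct $\vx_1,\vx_2,\vx_3\in X$ and a point
$\vz$ in all three sets $rC+\vx_i$. The points $(\vx_i-\vz)/r$ lie in
$C$ and have mutual distances at least $2/r$. Thus $\gamma(C)\ge2/s$,
and it remains to show that $\gamma^*(C)\le2/s$.

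First we find an equilateral triangle of side $s$ in $C$. Take
$\va,\vb,\vc\in C$ with mutual distances at least $s$. If $s=2$, they
already form one. Otherwise, by Lemma 3, they lie on $\partial C$ and
can be labelled so that $\|\va-\vc\|=\|\vb-\vc\|=s$. By Lemma 1, the
set $\{\vz\in\partial C:\|\vz-\vc\|\ge s\}$ is an arc. Move $\vz$ along
it from $\va$ to $\vb$. The point of $[\vc,\vz]$ at distance $s$ from
$\vc$ moves continuously in $C$ from $\va$ to $\vb$, so at some moment
its distance from $\vb$ is also $s$.

Now let $T=\va\vb\vc$ be such an equilateral triangle. Its vertices are
not collinear, so $\vx=\vb-\va$ and $\vy=\vc-\va$ generate a lattice
$\Lambda$. For integers $i,j$ with $|i|\ne|j|$ we have
$\|i\vx+j\vy\|\ge\bigl||i|-|j|\bigr|\,s\ge s$. Every other vector of
$\Lambda$ is an integer multiple of $\vx-\vy$, of length $s$, or of
$\vx+\vy=2\vx-(\vx-\vy)$, of length at least $s$. Hence
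$\frac s2C+\Lambda$ is a packing.

Each of $C+\va$, $C+\vb$, $C+\vc$ contains $\vo$ and, since $s\le2$,
the two half-sides of $T$ at its centre. Every point of $T$ lies on a
segment from $\vo$ to the boundary of $T$, so these three convex sets
cover $T$. Thus $C+\Lambda$ contains $T-\va$ and, by symmetry,
$\va-T$. The $\Lambda$-translates of these two triangles tile the
plane, so $C+\Lambda$ is a covering. Scaling by $2/s$ gives
$\gamma^*(C)\le2/s$. \hfill$\square$

\bigskip
By Assertions I and II, $s(C)\ge\beta$, with equality exactly for the
affinely regular octagons. Since $2/\beta=2(2-\sqrt2)$, Assertion III
turns this into the theorem.

\section*{4. Two Further Remarks}

\noindent
{\bf Remark 3.} {\it The proof shows where the constant comes from.
With a side length $d$ in place of $\beta$, the right-hand sides of
$(4)$ and $(5)$ become $2(d-1)$, while the mean inequality gives
$2\sqrt{d(2-d)}$. The number $\beta$ is the value of $d>1$ at which the
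two agree.}

\bigskip\noindent
{\bf Remark 4.} {\it Three translates of $C$ can be packed into $rC$
exactly when $(r-1)C$ contains three points at mutual distances at
least $2$, that is, when $r\ge1+2/s(C)$. In the setting of
{\rm\cite{doyl92}}, the theorem therefore says that $(5-2\sqrt2)C$
always has room for three non-overlapping translates of $C$, and that a
smaller factor suffices unless $C$ is an affinely regular octagon.}

\end{document}
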